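\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lx}{\underline{x}}
\newcommand{\ux}{\bar{x}}

\title{Cascades of Gaps:\\ Delegating to an Agent Who Learns Flexibly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal limits the decisions available to a biased agent. The agent then chooses any signal about the state, at a cost that depends on the distribution of his posterior mean. If the cost is linear in this distribution and learning is cheap, interval delegation fails, however small the cost. For small biases, every optimal delegation set is an interval flanked by two infinite sequences of isolated decisions that converge to it geometrically. We find such a set exactly in the uniform--quadratic setting. If learning is expensive, the agent uses at most two decisions from any set. For quadratic losses and convex costs of precision, we give a necessary and sufficient condition for the principal to benefit from bias. It fails for every symmetric log-concave prior.
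\end{abstract}

\section{Introduction}

An expert who is handed a decision must also decide what to find out. A manager chooses which market studies to commission, and a regulator chooses which risks to examine. What is worth finding out depends on the options available. A limit on the expert's discretion therefore changes the kind of information that he holds.

When the agent is already informed, the main lesson of delegation theory is that a simple cap is optimal. \citet{Szalay} and \citet{BallGao} let the agent pay for a chance of observing the state. Optimal delegation then involves at most one gap, and Ball and Gao show that the principal can gain from the agent's bias. In these models the agent chooses how hard to look, but not what to look for. Ball and Gao leave open the problem of delegating to an agent who can choose any signal.

We study that problem. In the main model, the cost of a signal is the expectation of a convex function of the posterior mean. Learning is \emph{cheap} if this function is less convex than the agent's value from unrestricted choice, and \emph{expensive} if it is more convex.

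If learning is cheap, an unrestricted agent learns the state perfectly, so one might expect the classical solution to survive. It does not. Under regularity conditions that make a cap optimal for an informed agent, every optimal delegation set is either finite or has infinitely many gaps (Theorem~\ref{t:gaps}). For every smooth positive density and every sufficiently small bias, each optimal set is a \emph{cascade}: an interval together with two infinite sequences of isolated decisions, which converge geometrically to its endpoints (Theorem~\ref{t:forms}). The reason is that an agent does not bother to distinguish states that lead to the same decision. The principal can shrink a range of pooled states by cutting small gaps next to it. These gaps create smaller pools, to which the same argument applies. Theorem~\ref{t:exact} gives an exact, self-similar solution in the uniform--quadratic setting.

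If learning is expensive, the answer is as simple as possible. From any delegation set, the agent uses at most two decisions (Theorem~\ref{t:two}). The argument extends to the effort costs of Ball and Gao. If their agent, with quadratic loss and small bias, may buy any signal at the price of an equally precise all-or-nothing experiment, then, outside a knife-edge case, the principal offers either two decisions or full discretion (Theorem~\ref{t:convex}).

Finally, Theorem~\ref{t:bias} determines exactly when the principal benefits from bias. Ball and Gao obtain a benefit for symmetric priors. With flexible learning there is none for any symmetric log-concave prior, whatever the convex cost of precision. Bias can still help when the prior is skewed, and for linear costs the best bias has a closed form.

Section~\ref{s:model} sets up the model, and Section~\ref{s:problems} describes the behavior that can be induced. Section~\ref{s:optimal} characterizes optimal delegation, Section~\ref{s:bias} considers the choice of agent, and Section~\ref{s:conclusion} discusses what remains open. Appendix~\ref{s:proofs} contains all proofs.

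\subsection{Related literature}

The delegation problem is due to \citet{Holmstrom}. Conditions for the optimality of intervals are given by \citet{MS}, \citet{AM}, \citet{KM}, and \citet{AB}. We use the preferences of \citet{KK}, with constant bias. Our Lemma~\ref{l:loss} extends the envelope representation used by \citet{KM}, \citet{KK}, and \citet{BallGao}.

The closest papers are \citet{Szalay} and \citet{BallGao}. The idea of removing decisions to encourage learning is Szalay's, and the idea of shifting a delegation set along with the agent's bias is Ball and Gao's. With flexible learning, \citet{IMSS} ask which agent to hire in a finite state-matching problem with entropy costs. \citet{Whitmeyer} asks which changes to a decision problem make all information more valuable. Neither paper solves for the optimal set in Holmstr\"om's setting.

\citet{MRT} use the same linear costs in a monopoly problem with transfers. We follow them in describing the agent's incentives by the price function of \citet{DM}. They show that the seller can do no better than induce a binary signal when costs are steep. Our Theorem~\ref{t:two} instead restricts the response to every menu, and it relies on the absence of transfers. The signals in Lemma~\ref{l:cells} are bi-poolings in the sense of \citet{KMS} and \citet{ABSY}.

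Cascades resemble the chattering solutions of optimal control problems found by \citet{Fuller}; see \citet{ZB}. We use no results from that theory. Our proof of geometric convergence adapts the hole-filling argument of \citet{Widman}.

\section{Model}\label{s:model}

\subsection{Delegation setting}

The state $\theta\in[0,1]$ has a strictly positive, continuously differentiable density $f$, with mean $\mu$. Neither the principal (she) nor the agent (he) observes it. The principal commits to a nonempty compact set $D\subset\R$. The agent privately chooses any signal, observes its realization, forms his posterior mean $m$, and takes a decision $y\in D$. The signal costs him
\[
\E[c(m)]-c(\mu),
\]
where $c$ is three times continuously differentiable and $c''>0$ on $[0,1]$. Section~\ref{s:convex} introduces a second class of costs.

An \emph{outcome} is a joint distribution of $(\theta,m,y)$ in which $\theta$ has density $f$, the decision is bounded, and $\E[\theta\mid m,y]=m$. The agent can generate every outcome with $y\in D$. If he has several best responses, he takes one that is best for the principal.

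\subsection{Decision preferences}

Gross of learning costs, utilities are
\[
u_P(y,\theta)=\theta y+a(y),\qquad u_A(y,\theta)=(\theta+b)y+a(y),
\]
where $-a''$ is continuous and lies between two positive constants. The bias $b$ is strictly positive until Section~\ref{s:convex}. Let $v(x)=\max_y u_A(y,x)$. The agent's favorite decision is $y_A(x)=v'(x)$, and his \emph{regret} is $r(y,x)=v(x)-u_A(y,x)$.

Learning is \emph{cheap} if $c''<v''$ on $[0,1]$ and \emph{expensive} if $c''>v''$ on $[0,1]$. Some results use one of the following conditions, where $\|\cdot\|$ is the supremum norm.
\begin{enumerate}[label=A\arabic*.,ref=A\arabic*]
\item\label{a:weak} $f+bf'>0$ and $c''-bc'''>0$ on $[0,1]$.
\item\label{a:strong} $b\,\bigl(2\|f'/f\|+\|c'''/c''\|\bigr)<1$.
\end{enumerate}
The first half of \ref{a:weak} is Assumption A1 of \citet{BallGao}. The second half is automatic for quadratic $c$. Condition \ref{a:strong} implies \ref{a:weak}, and it holds for all small biases.

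In the \emph{uniform--quadratic} setting, $f=1$, $a(y)=-y^2/2$, and $c(x)=\kappa x^2/2$. Up to a factor of two and irrelevant terms, the players' losses are $(y-\theta)^2$ and $(y-\theta-b)^2$, and a signal costs $\kappa\Var(m)$. Learning is cheap if $\kappa<1$ and expensive if $\kappa>1$. Both conditions hold for every bias.

\section{The players' optimization problems}\label{s:problems}

\subsection{Agent's problem}

A \emph{plan} is an outcome together with a continuous convex function $P$ on $[0,1]$ such that $\E P(m)=\E P(\theta)$ and, almost surely,
\begin{equation}\label{e:support}
u_A(y,x)\le P(x)+c(x)\quad\text{for all }x\in[0,1],\text{ with equality at }x=m.
\end{equation}

\begin{lem}[Implementation]\label{l:plan}
An outcome is a best response to some delegation set if and only if it is part of a plan. In that case, it is a best response to the support of $y$.
\end{lem}

Fix a plan. A \emph{cell} is a maximal open subinterval of $(0,1)$ on which $P$ is affine. Let $Z\subset[0,1]$ be the closed set of points in no cell. The \emph{core} $X$ is the set of limit points of $Z$. Define
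\[
W=v-c-P,\qquad B_\phi(x,m)=\phi(x)-\phi(m)-\phi'(m)(x-m)
\]
for any differentiable function $\phi$.

\begin{lem}[Cells and core]\label{l:cells}
Suppose that learning is cheap. Fix a plan, and let $D$ be the support of $y$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, either $\theta$ and $m$ lie in the same cell, or $m=\theta\in X$.
\item Each cell uses one or two pairs $(m,y)$. For each of them,
\begin{equation}\label{e:W}
W(x)=r(y,x)-B_c(x,m)
\end{equation}
on the closure of the cell. If there are two pairs, then $y>y_A(m)$ for the lower one and $y<y_A(m)$ for the upper one.
\item If $x\in X$, then $W(x)=0$ and $W'(x-)\ge0\ge W'(x+)$, where these derivatives are defined.
\item The set of limit points of $D$ is $y_A(X)$. The isolated points of $D$ are the decisions used in cells.
\end{enumerate}
\end{lem}

In the core, the agent learns the state and takes his favorite decision. In a cell, he pools states. By \eqref{e:W}, the function $W$ is his regret net of the learning cost that pooling saves. Unlike regret, it can be negative.

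\subsection{Principal's problem}

The principal maximizes $\E u_P(y,\theta)$ over delegation sets and best responses to them.

\begin{lem}[Existence]\label{l:exist}
The principal's problem has a solution.
\end{lem}

Deleting the decisions outside the support of $y$ preserves the agent's best response. By an \emph{optimal delegation set} we therefore mean the support of $y$ in a solution.

\section{Optimal delegation}\label{s:optimal}

\subsection{Comparison with an informed agent}

Suppose that learning is cheap. Under full discretion the agent learns the state, and $W=0$. Relative to this benchmark, the principal's loss from a plan is
\begin{equation}\label{e:Lambda}
\Lambda=\E[u_P(y_A(\theta),\theta)-u_P(y,\theta)]=\E r(y,\theta)-b\E[y_A(\theta)-y].
\end{equation}
Let $g=f+bf'$ and $\psi=c-bc'$. For an interval $I$, define
\[
K(I)=\int_I W(x)g(x)\,dx+\E[\psi(\theta)-\psi(m);\ \theta\in I].
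\]

\begin{lem}[Loss representation]\label{l:loss}
If learning is cheap, then every plan satisfies
\begin{equation}\label{e:rep}
\Lambda=bf(0)W(0)-bf(1)W(1)+K([0,1]),
\end{equation}
and $K([0,1])$ is the sum of $K(I)$ over the cells $I$.
\end{lem}

For an informed agent, the same formula holds with $c=0$, so that $W$ is his regret. Since $g>0$ under \ref{a:weak}, the principal wants regret to be high in the top state and low elsewhere. Regret cannot fall below zero, so she uses a cap. With costly learning, zero is no longer a lower bound on $W$.

\subsection{Structure of optimal delegation}

\begin{thm}[Failure of interval delegation]\label{t:gaps}
Suppose that learning is cheap and \ref{a:weak} holds. Let $D^*$ be an optimal delegation set. Both endpoints of every nondegenerate connected component of $D^*$ are limits of isolated points of $D^*$. Moreover, $D^*$ is either finite or has infinitely many isolated points. Offering a finite union of intervals and points is strictly suboptimal unless the agent uses only its boundary points.
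\end{thm}

The proof compares orders of magnitude. A few gaps of width about $h$ can move $W$ from zero to a value of order $h^2$, of either sign, at a loss of order $h^3$. Now suppose that a pool of states borders an interval on which the agent learns perfectly. Making $W$ slightly negative at the border shortens the pool and lowers $W$ across it. This gain is of order $h^2$, so it dominates. By \eqref{e:rep}, the same device is profitable at either end of the state space. In particular, the principal restricts low decisions even though the agent is biased upward.

The next theorem locates the gaps. A \emph{cascade} is a set
\[
\{y_1<y_2<\cdots\}\ \cup\ [y_A(\lx),y_A(\ux)]\ \cup\ \{\cdots<y_2'<y_1'\}
\]
with $0<\lx<\ux<1$ such that, for some $C>0$ and $q\in(0,1)$ and all $n$,
\[
0<y_A(\lx)-y_n\le Cq^n,\qquad 0<y_n'-y_A(\ux)\le Cq^n .
\]

\begin{thm}[Optimal delegation with cheap learning]\label{t:forms}\leavevmode
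\begin{enumerate}
\item If learning is cheap and \ref{a:strong} holds, then every optimal delegation set either has at most one limit point or is a cascade.
\item Fix $(f,a,c)$ such that learning is cheap at $b=0$. There exist $\bar b,C>0$ such that, for every $b\in(0,\bar b)$, every optimal delegation set is a cascade with $\lx\le Cb$ and $\ux\ge1-Cb$.
\end{enumerate}
\end{thm}

Under an optimal cascade, the agent learns intermediate states perfectly and extreme states coarsely. Part 2 places no shape restriction on the prior, and it applies to arbitrarily small costs.

\subsection{The uniform--quadratic solution}

In the uniform--quadratic setting, an optimal cascade repeats a single pattern at smaller and smaller scales. The pattern consists of two adjacent pools. Normalize them to $[-2p,0]$ and $[0,2]$, with decisions $b+z_1$ and $b+z_2$, and set
\[
\omega_-=(2p+z_1)^2-\kappa p^2,\qquad \omega_+=(2-z_2)^2-\kappa .
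\]
These are the values of $2W$ at the two ends. The best pattern raises $W$ at the least regret:
\begin{equation}\label{e:program}
\gamma=\min_{p,z_1,z_2}\ \frac{(2p+z_1)^3-z_1^3+z_2^3+(2-z_2)^3}{3\bigl(\omega_+^{3/2}-\omega_-^{3/2}\bigr)},
\end{equation}
subject to $p>0$, $z_1>-p$, $z_2<1$, $\omega_-<\omega_+$, and the incentive constraints
\[
z_1^2-\kappa p^2=z_2^2-\kappa,\qquad z_2-z_1\ge\kappa(1+p).
\]
The lowest pool solves a separate problem. With $\omega_0=(2h-z_0)^2-\kappa h^2$, let
\begin{equation}\label{e:bottom}
-\zeta=\min_{h\ge0,\ z_0\le h}\ \Bigl\{z_0^2-\kappa h^2+\tfrac13\bigl[z_0^3+(2h-z_0)^3\bigr]+\gamma\,\omega_0^{3/2}\Bigr\}.
\end{equation}

\begin{thm}[Exact solution]\label{t:exact}
Consider the uniform--quadratic setting with $0<\kappa<1$. Both minima are attained, and $\gamma,\zeta>0$. Given minimizers, define
\begin{gather*}
\lambda=\sqrt{\omega_-/\omega_+}\in(0,1),\qquad L=\frac{2+2p}{1-\lambda},\qquad
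\ell_0=\sqrt{\omega_0/\omega_+},\qquad \ell_1=\frac{2}{3\gamma\sqrt{\omega_+}},\\
S=\{\lambda^n(L-2+z_i):\ n=0,1,\dots,\ i=1,2\},\\
\lx=b(2h+\ell_0L),\qquad \ux=1-b\ell_1L .
\end{gather*}
For all sufficiently small $b>0$, the set
\[
b+\Bigl(\{bz_0\}\cup(\lx-b\ell_0S)\cup[\lx,\ux]\cup(\ux+b\ell_1S)\Bigr)
\]
is optimal, and it yields
\[
\E(y-\theta)^2=b^2-\Bigl(\frac{4}{27\gamma^2}+\zeta\Bigr)b^3 .
\]
\end{thm}

As in the classical model, the gain over full discretion is of order $b^3$. The finest gaps contribute little to it, and we do not claim that a cap is always far from optimal. But the difference need not be a small part of the gain. For any $\e>0$, if $\kappa$ is close enough to one and $b$ is small, then the best cap achieves at most a fraction $1/2+\e$ of it; see Appendix~\ref{p:exact}.

\subsection{Expensive learning}

If learning is expensive, an unrestricted agent learns nothing. Removing decisions can induce him to learn, but only in one way.

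\begin{thm}[Two decisions]\label{t:two}
If learning is expensive, then every best response to every delegation set uses at most two posterior means and at most two decisions.
\end{thm}

The main step applies to any cost that depends on the distribution of posterior beliefs. Say that a signal has \emph{marginal cost at least $\kappa$} if every garbling that lowers $\E v(m)$ by $\delta$ lowers the cost by at least $\kappa\delta-o(\delta)$, as $\delta\downarrow0$.

\begin{lem}[Marginal cost]\label{l:marginal}
Suppose that a best response uses a signal with marginal cost at least $\kappa>0$. Then any two points $(m_1,y_1)$ and $(m_2,y_2)$ in the support of $(m,y)$ satisfy
\begin{equation}\label{e:strongIC}
u_A(y_2,m_2)-u_A(y_1,m_2)\ge\kappa B_v(m_2,m_1).
\end{equation}
If $\kappa>1$, then $m$ takes at most two values.
\end{lem}

Suppose that there were three posterior means. The decision taken at the middle one leans weakly toward one of the other two. Telling those two apart is then worth no more than it would be under full discretion, which is less than it costs. The lemma also covers mutual-information costs: by Pinsker's inequality, it applies with $\kappa>1$ whenever the unit cost exceeds $\max_{[0,1]}v''/4$.

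\subsection{Convex effort costs}\label{s:convex}

In this subsection and in Section~\ref{s:bias}, the losses are $(y-\theta)^2$ and $(y-\theta-b)^2$, and $b$ may have either sign or be zero. The prior need not be uniform. Let $\sigma^2=\Var(\theta)$, and define the \emph{precision} of a signal as $e=\Var(m)/\sigma^2$. The signal costs $\sigma^2\Gamma(e)$. Here $\Gamma$ is nondecreasing, convex, and twice continuously differentiable on $[0,1)$, with $\Gamma(0)=0$ and $\Gamma(1)=\lim_{e\uparrow1}\Gamma(e)\le\infty$.

Linear $\Gamma$ gives the quadratic cost of the main model. The class also contains the costs of \citet{BallGao}. An experiment that reveals the state with probability $e$ has precision $e$. So if $\sigma^2\Gamma$ is their effort cost, all their experiments keep their prices, and the only change is that other signals become available.

Let $e_0=\sup\{e\in[0,1):\Gamma'(e)\le1\}$, with $e_0=0$ if this set is empty. This is the precision chosen under full discretion. Let $\bar e\in(0,1)$ be the highest precision of a signal with two realizations. It is attained by revealing whether $\theta$ exceeds a threshold. For the uniform prior, $\bar e=3/4$.

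\begin{thm}[Two decisions or full discretion]\label{t:convex}
Suppose that $\Gamma'(0)=0$, that $\Gamma''>0$ on $(0,1)$, and that $\Gamma'(e)\to\infty$ as $e\uparrow1$. The following hold for all sufficiently small $|b|$.
\begin{enumerate}
\item If $e_0<\bar e$, then every optimal delegation set has exactly two decisions.
\item If $e_0>\bar e$, then full discretion is optimal, and $y=m+b$ almost surely in every solution.
\end{enumerate}
\end{thm}

In the second case, even a slightly binding cap hurts the principal. The agent's precision now responds at the margin, and the lost information outweighs the correction of a small bias. Thus the form of the solution depends on the cost class, but in none of the small-bias cases of Theorems~\ref{t:forms} and~\ref{t:convex} is it the classical cap.

\section{Principal's preferences over the agent}\label{s:bias}

Keep the setting of Section~\ref{s:convex}, without the extra assumptions of Theorem~\ref{t:convex}. Let $G(b)$ be the value of $1-\E(y-\theta)^2/\sigma^2$ under optimal delegation to an agent with bias $b$. Let $\hat e\le\bar e$ be the precision of the signal that reveals whether $\theta$ exceeds its median. Define
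\[
H(e)=e\bigl[1-(\Gamma'(e)-1)_+^2\bigr].
\]

\begin{thm}[When bias helps]\label{t:bias}
We have $\max_bG(b)=\max\{e_0,\max_{[0,\bar e]}H\}$. The principal strictly prefers some biased agent to an unbiased agent if and only if
\begin{equation}\label{e:iff}
\max_{[0,\bar e]}H>\max\Bigl\{e_0,\ \max_{[0,\hat e]}H\Bigr\}.
\end{equation}
In particular:
\begin{enumerate}
\item If $f$ is symmetric and log-concave, then an unbiased agent is optimal for every $\Gamma$.
\item If $\Gamma(e)=\kappa e$ with $1<\kappa<2$, then the optimal biases are exactly the numbers $(\kappa-1)(t^*-\mu)$, where $t^*$ is a threshold that attains $\bar e$. Bias strictly helps whenever the mean and the median of $\theta$ differ.
\end{enumerate}
\end{thm}

To raise precision above $e_0$, the principal must offer two decisions that are farther apart than the two posterior means. If one realization is more likely than the other, this exaggeration pulls the average decision toward it. An agent who is biased toward the rare realization cancels the distortion. With a symmetric log-concave prior, equally likely realizations achieve every precision that a binary signal can achieve, so there is no distortion to cancel. In particular, the benefit from bias in the uniform example of \citet{BallGao} disappears once the agent can choose his signal.

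\section{Conclusion}\label{s:conclusion}

Letting the agent choose what to learn changes the form of optimal delegation. With cheap linear costs and a small bias, the principal replaces a cap by two cascades of gaps. When the marginal cost of information exceeds its value under full discretion, she can induce only a binary inquiry. Bias helps when the inquiry that she wants is sufficiently lopsided.

Our analysis assumes constant bias and deterministic decisions. We have not located the bias at which cascades give way to discrete sets. Nor have we treated costs for which $c''-v''$ changes sign, or large biases under strictly convex effort costs. For mutual-information costs we have only Lemma~\ref{l:marginal}.

\appendix
\section{Proofs}\label{s:proofs}

The letter $C$ denotes a positive constant that depends only on the primitives and may change from line to line. If learning is cheap at $b=0$, then the constants in Lemma~\ref{l:bridge} and Appendix~\ref{p:forms} can be chosen uniformly over small $b$, because $b$ only translates $v$. Regret $r(y,x)$ lies between two positive multiples of $(y-y_A(x))^2$. A \emph{mirror} argument reverses the order of states and decisions, treating $g$ and $\psi$ as given functions.

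Call $(m,y)$ a \emph{supporting pair} of a plan if it satisfies \eqref{e:support}. We use two facts. First, $P+c$ is strictly convex, and each decision is weakly preferred at its own mean. Hence supporting pairs with $m<m'$ satisfy
\begin{equation}\label{e:order}
y<y',\qquad y<y_A(m'),\qquad y'>y_A(m).
\end{equation}
Second, $y-c'(m)$ is a subgradient of $P$ at $m$. Equivalently,
\begin{equation}\label{e:env}
W(x)\le r(y,x)-B_c(x,m)\quad\text{for all }x.
\end{equation}
For the realized pair, equality holds at $x=\theta$ almost surely, since the expected slack is $\E P(\theta)-\E P(m)=0$.

\subsection{Proof of Lemma \ref{l:plan}}

Fix a plan, and let $D$ be the support of $y$. Then $u_A(d,\cdot)\le P+c$ for all $d\in D$. Any outcome $(\theta,m',y')$ with $y'\in D$ satisfies
\begin{equation}\label{e:weak}
\E[u_A(y',\theta)-c(m')]=\E[u_A(y',m')-c(m')]\le\E P(m')\le\E P(\theta).
\end{equation}
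The plan's outcome attains this bound, so it is a best response.

For the converse we use strong duality \citep{DM,DizdarKovac,DK}: if $\phi$ is Lipschitz on $[0,1]$, then there is a continuous convex $P\ge\phi$ such that $\E P(\theta)$ equals the maximum of $\E\phi(m)$ over all signals. Apply this to $\phi=\max_{d\in D}u_A(d,\cdot)-c$. Every best response to $D$ makes both inequalities in \eqref{e:weak} tight, so it forms a plan with $P$.

\subsection{Proof of Lemma \ref{l:cells}}

(i) By the equality case of \eqref{e:env}, the state lies in the interval on which $P$ coincides with its supporting line at $m$ of slope $y-c'(m)$. If $m$ is in a cell, this interval is the closure of the cell. If $m\in Z$, then $m$ is an endpoint of the interval, so $\E[\theta\mid m,y]=m$ forces $\theta=m$. The endpoints of cells and the isolated points of $Z$ are countable, so $\theta$ avoids them almost surely.

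(ii) Let $P$ have slope $p$ on the cell. Then $W$ is strictly convex there. A supporting pair in the cell has $y=Y(m)$, where $Y(x)=p+c'(x)$. This gives \eqref{e:W}, and hence
\begin{equation}\label{e:atm}
W(m)=r(y,m)\ge0,\qquad W'(m)=y_A(m)-y.
\end{equation}
Moreover, $m$ is a zero of the function $P(x)+c(x)-u_A(Y(x),x)$. Its derivative is $-c''(x)\,\partial_yu_A(Y(x),x)$, which has the sign of $Y(x)-y_A(x)=-W'(x)$. Since $W'$ is strictly increasing, there are at most two zeros. If there are two, then $W'$ is negative at the first and positive at the second.

(iii) Let $x\in X$, and say that points of $Z$ converge to $x$ from the right. By (i), every right neighborhood of $x$ contains infinitely many means of supporting pairs. These are zeros of the nonnegative function $P+c-\max_{d\in D}u_A(d,\cdot)$. If $y_A(x)$ were not a limit point of $D$, then the maximum would be affine on a right neighborhood of $x$. The function would be strictly convex there and would have at most one zero. So $y_A(x)$ is a limit point of $D$. By continuity the function vanishes at $x$, so $(x,y_A(x))$ is a supporting pair and $W(x)=0$. The derivative inequalities follow from \eqref{e:env}.

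(iv) By (i) and (iii), $D$ is the closure of the union of $y_A(X)$ and the decisions used in cells. Consider a convergent sequence of decisions $y_n$ from distinct cells. Along a subsequence, the means $m_n$ converge monotonically to some $x\in X$. By \eqref{e:order}, $y_n$ lies between $y_A(m_{n-1})$ and $y_A(m_{n+1})$, so $y_n\to y_A(x)$. Thus the set of limit points is $y_A(X)$. By \eqref{e:order}, it contains no decision used in a cell.

This proof shows that $P$ determines the distribution of $(m,y)$. One function $P$ serves all best responses to a given set, so tie-breaking plays no role when learning is cheap.

\subsection{Proof of Lemma \ref{l:exist}}

We use only that the cost is lower semicontinuous in the distribution of $m$, so the proof also covers Section~\ref{s:convex}. A delegation set that misses a sufficiently large compact interval $Y_0$ is worse than $\{0\}$. If a set meets $Y_0$, then the agent never chooses outside some larger compact interval $Y$. So we may assume $D\subset Y$.

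Along a maximizing sequence, pass to a subsequence on which the sets converge in the Hausdorff metric and the outcomes converge weakly. The conditions $\E[\theta\mid m,y]=m$ and $y\in D$ pass to the limit. The functions $\max_{d\in D}u_A(d,\cdot)$ converge uniformly, so the limit is a best response. The principal's payoff converges as well.

\subsection{Proof of Lemma \ref{l:loss}}

By Lemma~\ref{l:cells}, almost surely
\[
r(y,\theta)=W(\theta)+B_c(\theta,m),\qquad y_A(\theta)-y=W'(\theta)+c'(\theta)-c'(m).
\]
Substituting into \eqref{e:Lambda} gives $\Lambda=\int_0^1(W-bW')f+\E[\psi(\theta)-\psi(m)]$. Now integrate by parts. The core contributes nothing to $K$, because $W=0$ and $m=\theta$ there.

\subsection{Proof of Theorem \ref{t:gaps}}\label{p:gaps}

A \emph{local plan} on $[s,t]$ is a plan for the prior conditioned on $[s,t]$. We use three kinds:
\begin{itemize}
\item the restriction of a plan to $[s,t]$, where $s,t\in Z$;
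\item \emph{revelation}, with $m=\theta$, $y=y_A(\theta)$, and $W=0$;
\item a \emph{pool}, with $m=\E[\theta\mid s\le\theta\le t]$, any single decision $y$, and $W$ given by \eqref{e:W}.
\end{itemize}
Local plans on adjacent intervals can be \emph{pasted} together if, at each joint $t$, the function $W$ is continuous and $W'(t-)\ge W'(t+)$. Indeed, $P$ is then convex. The mean $m$ is almost surely interior to its piece, so \eqref{e:support} extends from the piece to the whole interval. The functional $K$ is additive over pieces.

\begin{lem}[Bridges]\label{l:bridge}
Suppose that learning is cheap. There exist $\eta,h_0,C>0$ with the following property. If $0<h\le h_0$, $[t,t+6h]\subset[0,1]$, and $|\omega|\le\eta h^2$, then some local plan on $[t,t+6h]$ has revelation on $[t+5h,t+6h]$ and satisfies
\[
W(t)=\omega,\qquad W'(t+)\le-\eta h,\qquad K([t,t+6h])\le Ch^3 .
\]
\end{lem}

\begin{proof}
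Let $\alpha=v''(t)/2$ and $\xi=\sqrt{c''(t)/v''(t)}$. As $t$ varies, $\xi$ stays in a compact subset of $(0,1)$. Write $\approx$ for equality up to an error of $\e h^2$ for values of $W$, and $\e h$ for slopes and locations, where $\e\to0$ uniformly as $\eta,h_0\to0$. A pool inside $[t,t+5h]$ has $m\approx$ its midpoint. If its decision is $y_A(z)$ with $z$ in the pool, then Taylor's theorem gives
\[
W(x)\approx\alpha\bigl[(x-z)^2-\xi^2(x-m)^2\bigr],\qquad
W'(x)\approx2\alpha\bigl[x-z-\xi^2(x-m)\bigr].
\]

Take a first pool $[t,t+2h]$, with the unique $z>t$ for which $W(t)=\omega$. Then $z\approx t+\xi h$. Its slopes at the left and right ends are $\approx-2\alpha\xi(1-\xi)h$ and $\approx2\alpha(2-\xi-\xi^2)h$. Its value at the right end is $\approx4\alpha(1-\xi)h^2$.

For $k\in[h/2,3h/2]$, take a second pool $[t+2h,t+2h+2k]$, with the unique $z$ below its right end for which $W$ vanishes at that end. By the mirror computation, its slope is negative at the left end and positive at the right end. Its value at the left end is continuous in $k$ and $\approx4\alpha(1-\xi)k^2$. For small $\eta$ and $h_0$, the intermediate value theorem gives a $k$ at which the two pools have the same value at $t+2h$.

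The two pools can be pasted together and followed by revelation. On both pools, $|W|$ and $|B_\psi(\theta,m)|$ are at most $Ch^2$, which gives the bound on $K$.
\end{proof}

Fix an optimal plan. By Lemma~\ref{l:cells}, a nondegenerate component of $D^*$ is the image under $y_A$ of a component $[\lx,\ux]$ of $X$.

\paragraph{Step 1: $\lx>0$ and $\ux<1$.} If $\lx=0$, replace revelation on $[0,6h]$ by a bridge with $\omega=-\eta h^2$. By \eqref{e:rep}, the loss changes by at most $-bf(0)\eta h^2+Ch^3$, which is negative for small $h$. If $\ux=1$, use a mirror bridge with $W(1)=\eta h^2$.

\paragraph{Step 2: no cell borders $[\lx,\ux]$.} Suppose that $(t,\tau)$ is a cell with $t=\ux$. The other case is the mirror image. On this cell $W$ is strictly convex, and $W(t)=0$. By \eqref{e:atm}, every pair used in the cell has $W(m)\ge0$, hence $W'(m)>0$, hence $y<y_A(m)$. By Lemma~\ref{l:cells}(ii), the cell is a pool. Let $z=y_A^{-1}(y)$, so that $z<m<\tau$.

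For $s$ slightly above $t$, consider the pool $[s,\tau]$. Its mean satisfies
\[
m'(s)=\frac{f(s)(m(s)-s)}{\Pr(s\le\theta\le\tau)}>0.
\]
Choose its decision $y(s)$ so that its function $W_s$ satisfies $W_s(\tau)=W(\tau)$. We have $\partial_yr(y,x)=z-x$ and $\partial_mB_c(x,m)=-c''(m)(x-m)$. The implicit function theorem therefore applies, and it gives $(\tau-z)y'=c''(m)(\tau-m)m'$. Consequently,
\begin{equation}\label{e:shrink}
\partial_sW_s(x)=-c''(m)\,m'(s)\,\frac{(m-z)(\tau-x)}{\tau-z}\le0\qquad(x\le\tau).
\end{equation}
This formula also shows that $W_s'(\tau)$ increases in $s$, so the pool can still be pasted at $\tau$. Let $\varphi(s)$ be the value of $K$ for this pool. Then
\begin{equation}\label{e:phi}
\varphi'(t)=-W(t)g(t)+\int_t^\tau\partial_sW_s(x)\big|_{s=t}\,g(x)\,dx-f(t)B_\psi(t,m)<0,
\end{equation}
because $g>0$ and $\psi$ is strictly convex by \ref{a:weak}.

Take $s=t+\e$. Then $W_s(s)=O(\e)$, and $W_s'(s)\le O(\e)$ since $W'(t+)\le0$. Let $h=M\sqrt\e$ with $M$ large and fixed. For small $\e$, there is a mirror bridge on $[s-6h,s]$ that ends with value $W_s(s)$ and slope at least $\eta h\ge W_s'(s)$. Also $s-6h\in(\lx,t)$. Paste this bridge and the shortened pool into the plan. The values $W(0)$ and $W(1)$ do not change, so the loss changes by at most $\varphi'(t)\e+o(\e)+CM^3\e^{3/2}<0$. This contradicts optimality.

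\paragraph{Step 3: conclusion.} By Steps 1 and 2, points of $Z$ converge to $\ux$ from the right. Since $[\lx,\ux]$ is a component of $X$, every right neighborhood of $\ux$ then contains a whole cell. By the proof of Lemma~\ref{l:cells}(iv), isolated decisions converge to $y_A(\ux)$. The same holds at $y_A(\lx)$.

If $D^*$ has finitely many isolated points, then there are finitely many cells. Thus $X$ is a finite union of nondegenerate intervals. By what we have shown, $X$ is empty and $D^*$ is finite.

Finally, suppose that offering a finite union $D$ of intervals and points is optimal, and take $P$ from the duality theorem for $D$. If a decision used in a cell were interior to $D$, then it would equal $y_A(m)$, and we would have $W\le0=W(m)$ near $m$. This contradicts strict convexity. So cells use only boundary points of $D$, and there are finitely many cells. Hence $X$ is empty.

\subsection{Proof of Theorem \ref{t:forms}}\label{p:forms}

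The hypotheses of part 1 hold in part 2 when $b$ is small. Fix an optimal plan.

\paragraph{Step 1: every cell is costly.} For a cell $I$, let $R(I)=\E[r(y,\theta);\theta\in I]$. By \eqref{e:W},
\[
K(I)-R(I)=b\E\Bigl[W(\theta)\frac{f'(\theta)}{f(\theta)}-B_{c'}(\theta,m);\ \theta\in I\Bigr].
\]
We have $|W|\le r+B_c$ and $|B_{c'}|\le\|c'''/c''\|B_c$. Since learning is cheap,
\[
\E[B_c(\theta,m);\theta\in I]\le\E[v(\theta)-v(m);\theta\in I]\le R(I).
\]
Thus \ref{a:strong} gives $R(I)/C\le K(I)\le2R(I)$. The cell uses at most two decisions. On a subset of $I$ of measure at least $|I|/2$, the state is at distance at least $|I|/8$ from both of their preimages under $y_A$. Therefore
\begin{equation}\label{e:cube}
|I|^3\le CK(I).
\end{equation}

\paragraph{Step 2: the core is convex.} Suppose that a cell lies between two points $x<x'$ of $X$. By Lemma~\ref{l:cells}(iii), we can paste in revelation on $[x,x']$. By \eqref{e:rep} and \eqref{e:cube}, this strictly lowers the loss. So $X$ is empty, a point, or a nondegenerate interval. In the first two cases, $D^*$ has at most one limit point. In the third, Appendix~\ref{p:gaps} shows that $0<\lx<\ux<1$ and that the cells form two infinite sequences converging to $\lx$ and $\ux$.

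\paragraph{Step 3: geometric decay.} The following construction applies whatever the form of $X$. Let $s_0=0$. If $s_n$ is the left endpoint of a cell, let $s_{n+1}$ be its right endpoint. Otherwise let $s_{n+1}=s_n$, and note that then $s_n\in X$ or $s_n=1$. Define $1=t_0\ge t_1\ge\cdots$ in the mirror way. While $s_n<t_n$, let
\[
T_n=K([s_n,t_n]),\qquad \delta_n=(s_{n+1}-s_{n-2})+(t_{n-2}-t_{n+1}),
\]
the latter for $n\ge2$. We claim that
\begin{equation}\label{e:local}
|W(s_n)|\le C\delta_n^2,\qquad W'(s_n-)\ge-C\delta_n,
\end{equation}
with the mirror bounds at $t_n$. If $s_n\in X$, this follows from Lemma~\ref{l:cells}(iii). Otherwise $s_{n-2},\dots,s_{n+1}$ bound three consecutive cells. By \eqref{e:order}, a decision used in the middle cell lies between $y_A(s_{n-2})$ and $y_A(s_{n+1})$. Now \eqref{e:local} follows from \eqref{e:W}.

Suppose that $s_{n+1}<t_{n+1}$ and that $\delta_n$ is at most a sufficiently small constant multiple of $t_n-s_n$. Let $h=M\delta_n$ for a large constant $M$. By \eqref{e:local}, we can replace the plan on $[s_n,t_n]$ by a bridge, revelation, and a mirror bridge. Optimality and \eqref{e:cube} give
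\[
T_{n+1}\le T_n\le C\delta_n^3\le C(T_{n-2}-T_{n+1}).
\]
(If $\delta_n=0$, then $T_n=0$ by Step 2.) Hence, for a constant $q\in(0,1)$,
\begin{equation}\label{e:decay}
T_{n+1}\le q^3\,T_{n-2}.
\end{equation}

If $X$ is a nondegenerate interval, then \eqref{e:decay} holds for all large $n$. By \eqref{e:cube}, the lengths of the cells decay geometrically. By \eqref{e:order}, so do the distances from their decisions to $y_A(X)$. This proves part 1.

\paragraph{Step 4: small bias.} Let $R=\E r(y,\theta)$. Since $\Lambda\le0$, equation \eqref{e:Lambda} and the Cauchy--Schwarz inequality give $R\le Cb\sqrt R$. So $T_0\le2R\le Cb^2$, and every cell has length at most $Cb^{2/3}$.

We show by induction that $t_n-s_n\ge1/2$ for all $n$. Suppose that this holds for all indices up to $n$. For small $b$, inequality \eqref{e:decay} then gives $T_k\le q^{k-2}T_0$ for $k\le n$. By \eqref{e:cube},
\begin{equation}\label{e:length}
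s_{n+1}+1-t_{n+1}\le C\sum_{k\le n}T_k^{1/3}\le CT_0^{1/3},
\end{equation}
which is at most $1/2$ for small $b$, uniformly in $n$. This completes the induction. The limits of $s_n$ and $t_n$ lie in $X$ and are distinct, so $D^*$ is a cascade.

Finally, $W-(v-c)$ is concave, so the mirror bounds \eqref{e:local} at $t_2$ give $W(1)\le C\delta_2^2$. By \eqref{e:W}, $W(0)\ge-Cs_1^2$. Now \eqref{e:rep} and $\Lambda\le0$ give $T_0\le CbT_0^{2/3}$, so $T_0\le Cb^3$. The bounds on $\lx$ and $\ux$ follow from \eqref{e:length}.

\subsection{Proof of Theorem \ref{t:exact}}\label{p:exact}

Double all payoffs and write $z=y-b$. On a cell, $W(x)=(x-z)^2-\kappa(x-m)^2$, and $K$ equals the regret $R$, the integral of $(\theta-z)^2$. Thus
\[
\E(y-\theta)^2-b^2=\Lambda=bW(0)-bW(1)+R([0,1]).
\]
Local plans can be defined on any interval, using Lebesgue measure. They can be translated, reflected, and dilated. Dilation by $\ell$ multiplies $W$ by $\ell^2$ and $R$ by $\ell^3$.

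\paragraph{Step 1: blocks and ramps.} A \emph{block} is a local plan on $[s,t]$ that uses at most two pairs $(m,z)$ and satisfies $W(s),W(t)\ge0$ and $W'(s+)\le0\le W'(t-)$. If $W(s)<W(t)$, its \emph{ratio} is $R/(W(t)^{3/2}-W(s)^{3/2})$. For now, define $\gamma$ as the infimum of these ratios. Step 4 identifies it with \eqref{e:program}.

In a block, $W(x)-x^2$ is concave, so $|W'|\le2(t-s)$. At a mean that is used, $W=(W')^2/4$. Hence $W\le3(t-s)^2$ throughout. As in \eqref{e:cube}, $R\ge(t-s)^3/C$. So $\gamma>0$.

Take a block with ratio $\rho$, scaled so that $W(t)=1$, and let $W(s)=\lambda^2$. Paste together copies dilated by $\dots,\lambda^2,\lambda,1$. At the left limit, $W$ and $W'$ tend to zero, so the result can be preceded by revelation. (If $\lambda=0$, use a single copy.) Call it a \emph{ramp}. Its regret is $R/(1-\lambda^3)=\rho$. Its length is
\[
\frac{t-s}{1-\lambda}\le\frac{3\rho(t-s)}{R}\le\frac{C\rho}{(t-s)^2}\le C\rho .
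\]
After dilation, the ramp reaches any value $\omega>0$ with regret $\rho\omega^{3/2}$ and length at most $C\rho\sqrt\omega$.

\paragraph{Step 2: upper bound.} The objective in \eqref{e:bottom} is coercive, since its second term in brackets is at least $2h^3$ and $\omega_0\ge(1-\kappa)(2h-z_0)^2$. It is negative for $z_0=0$ and small $h>0$. So the minimum is attained, with $h>0$ and $\zeta>0$.

Paste together the pool $[0,2bh]$ with $z=bz_0$, a reflected ramp descending from $b^2\omega_0$, revelation, and a ramp rising to $W(1)=(2b/3\gamma)^2$. If $b$ is small, these pieces fit in $[0,1]$ for every $\rho\le2\gamma$. Letting $\rho$ approach $\gamma$ shows that the optimal loss satisfies
\begin{equation}\label{e:upper}
\Lambda\le-\Bigl(\zeta+\frac4{27\gamma^2}\Bigr)b^3 .
\end{equation}

\paragraph{Step 3: lower bound.} Fix an optimal plan. By Theorem~\ref{t:forms}, it gives a cascade when $b$ is small. Consider consecutive pairs $(m,z)$ and $(m',z')$ on one side of the core, with $m<m'$. Call them \emph{linked} if $z>m$ and $z'<m'$. No pair is linked to both of its neighbors, and two pairs in the same cell are linked.

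Suppose that the pairs are not linked, so their cells meet at a point $t$. We claim that
\begin{equation}\label{e:peak}
W(t)>0,\qquad W'(t-)>0>W'(t+).
\end{equation}
By reflection, assume $z\le m$. Then \eqref{e:atm} and strict convexity give $W(t)>0$ and $W'(t-)>0$. Convexity of $P$ gives $z'-z\ge\kappa(m'-m)$. If $z'\le t$, then
\[
(t-z)^2-(t-z')^2\ge(z'-z)(t-z)\ge\kappa(m'-m)(t-m)>\kappa\bigl[(t-m)^2-(t-m')^2\bigr],
\]
contrary to the continuity of $W$ at $t$. So $z'>t$. Then $W(t)>0$ gives $z'-t>\sqrt\kappa(m'-t)>\kappa(m'-t)$, which is the last inequality in \eqref{e:peak}.

Cut the plan at all such points $t$. Every resulting segment outside the core is a block, with two possible exceptions: the top segment may be a pool with $z>m$, and the bottom segment may be a pool with $z<m$. A pool on $[s,t]$ satisfies $W(t)-W(s)=2(t-s)(m-z)$, so $W$ falls across an exceptional top segment. Every block has $R\ge\gamma|W(t)^{3/2}-W(s)^{3/2}|$. Telescoping gives
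\[
R([\ux,1])-bW(1)\ge\gamma W(1)_+^{3/2}-bW(1)\ge-\frac{4b^3}{27\gamma^2}.
\]
If the bottom segment is a block, then $bW(0)+R([0,\lx])\ge0$. Otherwise, telescoping over the other lower segments and using \eqref{e:bottom} gives $bW(0)+R([0,\lx])\ge-\zeta b^3$.

So \eqref{e:upper} holds with equality, and the bounds above the core are tight. In particular, some block has ratio exactly $\gamma$ and satisfies $W(s)>0$ and $W'(s+)<0$. It uses one pair or two linked pairs.

\paragraph{Step 4: this block consists of two pools.} Suppose that it is a single pool. Then $z<m$, because $W(t)>W(s)$. Shorten it from the left while holding $W(t)$ fixed, as in Appendix~\ref{p:gaps}. The result is still a block. By \eqref{e:shrink} and $W'(s+)<0$, the value at its left end falls. By \eqref{e:phi}, its regret falls. So its ratio is below $\gamma$, a contradiction.

Suppose that it has two pairs in one cell. Both pairs give the same quadratic $W$. So, for some $x_0$ and $d>0$, the means are $x_0\pm d$, the values of $z$ are $x_0\pm\kappa d$, and
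\[
W(x)=(1-\kappa)\bigl[(x-x_0)^2-\kappa d^2\bigr].
\]
An event of conditional probability $\pi$ in $[s,t]$ can have any mean between $s+\pi(t-s)/2$ and the midpoint, and no lower mean. It follows that two means on opposite sides of the midpoint can be generated by a signal if and only if they are at most $(t-s)/2$ apart. Equality holds only for a threshold signal.

Suppose that the inequality is strict. Increase $u=\kappa d^2$ slightly, and adjust $A=x_0-s$ and $A'=t-x_0$ to keep $W(s)$ and $W(t)$ fixed. This gives another block, with $dA/du=1/(2A)$ and $dA'/du=1/(2A')$. Its regret is
\[
R=\tfrac13(A^3+A'^3)-(2-\kappa)u(A+A').
\]
Hence $dR/du\le(A+A')(\frac12-2+\kappa)<0$, again a contradiction.

The block therefore consists of two linked pools. After normalization, blocks of this kind with $W(s)<W(t)$ are exactly the feasible points of \eqref{e:program}; the two incentive constraints are the pasting conditions at $0$. So \eqref{e:program} has minimum $\gamma$. Using any minimizer in Step 2 gives an optimal plan, and its decisions are those in the theorem.

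\paragraph{Comparison with a cap.} Consider $D=[b,b+z]$ with $z=t+\sqrt\kappa(1-t)/2$ and $t\in[0,1]$. Take revelation on $[0,t]$, followed by the pool $[t,1]$ with decision $b+z$. Here $W\le0$ on $[0,z]$ and $W(x)\le(x-z)^2$ for $x\ge z$, so \eqref{e:weak} shows that this plan is the best response to $D$. Lower caps induce a constant decision.

The top pool is a block with $W(t)=0$ and ratio $\gamma_1=(1+3\nu^2)/(12\nu^{3/2})$, where $\nu=1-\sqrt\kappa$. So for small $b$, a cap gains at most $4b^3/(27\gamma_1^2)$, and $\gamma\le\gamma_1$. Now let $\e=1-\kappa$, set $z_0=(1-\sqrt\e)h$ in \eqref{e:bottom}, and optimize over $h$. This gives
\[
\zeta\ge\frac4{27}\,\frac{(2\sqrt\e-2\e)^3}{\bigl[\frac23+2\e+\gamma_1(2\sqrt\e+2\e)^{3/2}\bigr]^2}=(1-o(1))\frac4{27\gamma_1^2}\qquad\text{as }\kappa\uparrow1 .
\]
The optimal gain is thus at least $2-o(1)$ times the gain from the best cap.

\subsection{Proofs of Lemma \ref{l:marginal} and Theorem \ref{t:two}}\label{p:two}

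At each point of the support, $y$ is optimal in $D$ given $m$. So \eqref{e:strongIC} is immediate if $m_1=m_2$. Otherwise, take small disjoint neighborhoods $N_1$ and $N_2$ of the two points. Let $(\tilde m_i,\tilde y_i)$ be independent draws of $(m,y)$ conditional on $N_i$.

Regard the decision as part of the signal, and garble the signal as follows. When $(m,y)\in N_2$, with probability $\e/\Pr(N_2)$ replace the realization by an independent draw conditional on $N_1$. If the agent follows the garbled signal, his decision payoff falls by
\[
\e\,\E[u_A(\tilde y_2,\tilde m_2)-u_A(\tilde y_1,\tilde m_2)].
\]
Realizations in $N_2$ keep their posteriors and lose total mass $\e$. Those in $N_1$ have their mass multiplied by $1+\e'$, where $\e'=\e/\Pr(N_1)$, and their means move from $m$ to $(m+\e'\E\tilde m_2)/(1+\e')$. So $\E v(m)$ falls by $\e\E B_v(\tilde m_2,\tilde m_1)+o(\e)$. The deviation is not profitable. Letting $\e\downarrow0$ and then shrinking the neighborhoods gives \eqref{e:strongIC}.

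Let $\kappa>1$, and suppose that the support contains points $(m_i,y_i)$ with $m_1<m_2<m_3$. Then $y_1\le y_2\le y_3$. Assume $y_2\ge y_A(m_2)$; the other case is the mirror image. By \eqref{e:strongIC}, the agent strictly prefers $y_3$ to $y_2$ at $m_3$. Hence $y_A(m_2)\le y_2<y_A(m_3)$, and
\[
u_A(y_3,m_3)-u_A(y_2,m_3)\le v(m_3)-u_A(y_A(m_2),m_3)=B_v(m_3,m_2).
\]
This contradicts \eqref{e:strongIC} and proves the lemma.

If learning is expensive, then $c-\kappa v$ is convex for some $\kappa>1$. By Jensen's inequality, every signal has marginal cost at least $\kappa$. So there are at most two means.

It remains to show that only one decision is optimal at an atom $m_0$ of $m$. Otherwise $\max_{d\in D}u_A(d,\cdot)$ has a kink at $m_0$. The state is nondegenerate given $m=m_0$, so the agent can split the atom into $m_0\pm\e$. This yields a gain of order $\e$ at a cost of $o(\e)$, a contradiction. The same argument applies to the costs of Section~\ref{s:convex} whenever $e<1$.

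\subsection{Proof of Theorem \ref{t:convex}}

Write $z=y-b$. With payoffs scaled as in Section~\ref{s:convex}, we have $B_v(x,m)=(x-m)^2$. A signal of precision $e<1$ has marginal cost at least $\Gamma'(e)$. The principal's \emph{score} from an outcome is
\begin{equation}\label{e:score}
1-\frac{\E(y-\theta)^2}{\sigma^2}=e-\frac{\Var(y-m)+(\E y-\mu)^2}{\sigma^2}\le e .
\end{equation}
Full discretion gives the score $e_0-b^2/\sigma^2$. For a signal with two means $m_1<m_2$, let $\bar m=(m_1+m_2)/2$.

\begin{lem}[Binary signals]\label{l:binary}
Let $\Gamma$ be any cost from Section~\ref{s:convex}. A best response with precision $e>e_0$ uses exactly two means and two decisions, and its score is at most $H(e)$. With $\kappa=\Gamma'(e)$, equality requires $b=(\kappa-1)(\bar m-\mu)$. Conversely, every binary signal with precision $e>e_0$ is part of a best response to some set, with score
\[
H(e)-\bigl[b-(\kappa-1)(\bar m-\mu)\bigr]^2/\sigma^2 .
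\]
\end{lem}

\begin{proof}
If $e>e_0$, the signal has marginal cost at least some number above one, even if $e=1$. By Appendix~\ref{p:two}, there are two means, so $e\le\bar e$, and there is one decision at each. Let $\Delta m=m_2-m_1$ and $\Delta z=z_2-z_1$. The two inequalities \eqref{e:strongIC} read
\[
\Delta z\,(2m_2-z_1-z_2)\ge\kappa(\Delta m)^2,\qquad \Delta z\,(z_1+z_2-2m_1)\ge\kappa(\Delta m)^2 .
\]
Adding them gives $\Delta z\ge\kappa\Delta m$. So $\Var(y-m)\ge(\kappa-1)^2e\sigma^2$, and the score is at most $H(e)$. Equality requires $\E y=\mu$ and that both inequalities bind. In that case
\begin{equation}\label{e:menu}
z_i=\bar m+\kappa(m_i-\bar m),\qquad\text{so}\qquad \E y-\mu=b-(\kappa-1)(\bar m-\mu).
\end{equation}

Conversely, offer the two decisions $b+z_i$ given by \eqref{e:menu}. Replace $\Gamma$ by its tangent at $e$. This weakly lowers the cost of every signal and does not change the cost of the given one. Up to a constant, the agent's payoff from a signal with posterior mean $m'$ is now $-\kappa\E(|m'-\bar m|-\Delta m/2)^2$. The given signal maximizes this expression, so it is a best response. Its score follows from \eqref{e:score} and \eqref{e:menu}.
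\end{proof}

Under the hypotheses of the theorem, $0<e_0<1$ and $\Gamma'(e_0)=1$. By adding noise, binary signals attain every precision in $[0,\bar e]$.

\paragraph{Part 1.} Take a binary signal with precision $e_0+\e$. Then $\kappa-1=O(\e)$, so Lemma~\ref{l:binary} gives a score of $e_0+\e-O(\e^2+b^2)$. Fixing $\e$ small shows that $G(b)>e_0$ for small $|b|$. By \eqref{e:score}, every solution has $e>e_0$, so it uses exactly two decisions.

\paragraph{Part 2.} For small $|b|$, full discretion scores above $\bar e$. So in any solution $e>\bar e$, and $m$ takes at least three values. By Lemma~\ref{l:binary}, $e\le e_0$. Let $\kappa=\Gamma'(e)\in(0,1]$ and $w=m-z$. We claim that
\begin{equation}\label{e:w}
|\E w|\le(1+4\|f\|)(1-\kappa).
\end{equation}

Take support points $(m',z')$ and $(m,z)$ with $m'<m$. By \eqref{e:strongIC}, we have $(z-m')^2-(z'-m')^2\ge\kappa(m-m')^2$. Since $z\ge z'$, this gives $z-m'\ge\sqrt\kappa(m-m')$, and so $w\le1-\sqrt\kappa\le1-\kappa$. Thus $w\le1-\kappa$ except at the lowest mean. Similarly, $w\ge-(1-\kappa)$ except at the highest mean.

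The agent can mix his response with any other outcome, and precision is linear in the mixture. His response is therefore also optimal for the linear cost $\kappa\Var(m)$. So it is part of a plan for that cost, and \eqref{e:env} applies. Compare the realized pair with a support point $(m',z')$ whose mean is neither lowest nor highest. Since $|m'-z'|\le1-\kappa$, almost surely
\[
w^2+2w(\theta-m)+(1-\kappa)(\theta-m)^2\le(\theta-z')^2-\kappa(\theta-m')^2\le4(1-\kappa).
\]
Suppose that the lowest mean has probability $\pi>0$. By Appendix~\ref{p:two}, $w$ is constant on this event. The conditional density of $\theta$ is at most $\|f\|/\pi$, so the essential supremum of $\theta-m$ on the event is at least $\pi/(2\|f\|)$. Hence $\pi w\le4\|f\|(1-\kappa)$ there. This proves the upper bound in \eqref{e:w}, and the lower bound is the mirror image.

Since $1-\kappa=\Gamma'(e_0)-\Gamma'(e)\le C(e_0-e)$, the principal's expected loss exceeds that under full discretion by
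\[
\sigma^2(e_0-e)-2b\E w+\E w^2\ge(\sigma^2-C|b|)(e_0-e)+\E w^2 .
\]
For small $|b|$ this is nonnegative, and it is zero only if $w=0$ almost surely.

\subsection{Proof of Theorem \ref{t:bias}}

By \eqref{e:score} and Lemma~\ref{l:binary}, no score exceeds $\max\{e_0,\max_{[0,\bar e]}H\}$. The score $e_0$ is attained with $b=0$. If $e\le\bar e$ and $H(e)>e_0$, then $e>e_0$, and Lemma~\ref{l:binary} attains $H(e)$ with $b=(\kappa-1)(\bar m-\mu)$. This proves the formula for $\max_bG(b)$.

Among binary signals with given probabilities, the threshold signal uniquely maximizes precision. Also, $\bar m=\mu$ if and only if the two realizations are equally likely. Such signals attain exactly the precisions in $[0,\hat e]$. If \eqref{e:iff} fails, then the maximum is therefore attained with $b=0$. Conversely, suppose that \eqref{e:iff} holds and that a solution for $b=0$ attains the maximum. It has $e>e_0$ and score $H(e)$, so Lemma~\ref{l:binary} gives $\bar m=\mu$. Then $e\le\hat e$, contrary to \eqref{e:iff}.

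For a threshold $t$, let $m_1(t)$ and $m_2(t)$ be the two means. Direct differentiation gives
\begin{equation}\label{e:threshold}
\frac{d}{dt}\Var(m)=f(t)\,(m_2-m_1)\,(m_1+m_2-2t).
\end{equation}
If $f$ is log-concave, then $m_1(t)-t$ and $m_2(t)-t$ are nonincreasing \citep{BB}. If $f$ is also symmetric, their sum vanishes at the median. Hence $\hat e=\bar e$, and \eqref{e:iff} fails. This proves part 1.

In part 2, $e_0=0$ and $H(e)=\kappa(2-\kappa)e$ is strictly increasing. By Lemma~\ref{l:binary}, a bias is optimal if and only if it equals $(\kappa-1)(\bar m-\mu)$ for a binary signal of precision $\bar e$. Such a signal has a threshold $t^*$, and $\bar m=t^*$ by \eqref{e:threshold}. If zero is an optimal bias, then $t^*=\bar m=\mu$. The two realizations are then equally likely, so $\mu$ is the median.

\begin{thebibliography}{99}

\bibitem[Alonso and Matouschek(2008)]{AM}
Alonso, R. and N. Matouschek (2008): ``Optimal Delegation,'' \emph{Review of Economic Studies}, 75, 259--293.

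\bibitem[Amador and Bagwell(2013)]{AB}
Amador, M. and K. Bagwell (2013): ``The Theory of Optimal Delegation with an Application to Tariff Caps,'' \emph{Econometrica}, 81, 1541--1599.

\bibitem[Arieli et~al.(2023)]{ABSY}
Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023): ``Optimal Persuasion via Bi-Pooling,'' \emph{Theoretical Economics}, 18, 15--36.

\bibitem[Bagnoli and Bergstrom(2005)]{BB}
Bagnoli, M. and T. Bergstrom (2005): ``Log-Concave Probability and Its Applications,'' \emph{Economic Theory}, 26, 445--469.

\bibitem[Ball and Gao(2024)]{BallGao}
Ball, I. and X. Gao (2024): ``Benefiting from Bias: Delegating to Encourage Information Acquisition,'' \emph{Journal of Economic Theory}, 217, 105816.

\bibitem[Dizdar and Kov\'a\v{c}(2020)]{DizdarKovac}
Dizdar, D. and E. Kov\'a\v{c} (2020): ``A Simple Proof of Strong Duality in the Linear Persuasion Problem,'' \emph{Games and Economic Behavior}, 122, 407--412.

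\bibitem[Dworczak and Kolotilin(2024)]{DK}
Dworczak, P. and A. Kolotilin (2024): ``The Persuasion Duality,'' \emph{Theoretical Economics}, 19, 1701--1755.

\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P. and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127, 1993--2048.

\bibitem[Fuller(1960)]{Fuller}
Fuller, A. T. (1960): ``Relay Control Systems Optimized for Various Performance Criteria,'' in \emph{Proceedings of the First IFAC World Congress}, Moscow.

\bibitem[Holmstr\"om(1977)]{Holmstrom}
Holmstr\"om, B. (1977): ``On Incentives and Control in Organizations,'' Ph.D. thesis, Stanford University.

\bibitem[Ilinov et~al.(2022)]{IMSS}
Ilinov, P., A. Matveenko, M. Senkov, and E. Starkov (2022): ``Optimally Biased Expertise,'' arXiv:2209.13689.

\bibitem[Kleiner et~al.(2021)]{KMS}
Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

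\bibitem[Kov\'a\v{c} and Mylovanov(2009)]{KM}
Kov\'a\v{c}, E. and T. Mylovanov (2009): ``Stochastic Mechanisms in Settings without Monetary Transfers: The Regular Case,'' \emph{Journal of Economic Theory}, 144, 1373--1395.

\bibitem[Kr\"ahmer and Kov\'a\v{c}(2016)]{KK}
Kr\"ahmer, D. and E. Kov\'a\v{c} (2016): ``Optimal Sequential Delegation,'' \emph{Journal of Economic Theory}, 163, 849--888.

\bibitem[Melumad and Shibano(1991)]{MS}
Melumad, N. and T. Shibano (1991): ``Communication in Settings with No Transfers,'' \emph{RAND Journal of Economics}, 22, 173--198.

\bibitem[Mensch et~al.(2026)]{MRT}
Mensch, J., D. Ravid, and J. Thereze (2026): ``Monopoly, Quality, and Costly Information,'' arXiv:2202.09985.

\bibitem[Szalay(2005)]{Szalay}
Szalay, D. (2005): ``The Economics of Clear Advice and Extreme Options,'' \emph{Review of Economic Studies}, 72, 1173--1198.

\bibitem[Whitmeyer(2022)]{Whitmeyer}
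Whitmeyer, M. (2022): ``Making Information More Valuable,'' arXiv:2210.04418.

\bibitem[Widman(1971)]{Widman}
Widman, K.-O. (1971): ``H\"older Continuity of Solutions of Elliptic Systems,'' \emph{Manuscripta Mathematica}, 5, 299--308.

\bibitem[Zelikin and Borisov(1994)]{ZB}
Zelikin, M. I. and V. F. Borisov (1994): \emph{Theory of Chattering Control}, Boston: Birkh\"auser.

\end{thebibliography}

\end{document}
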